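\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\S{\mathfrak{S}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Fl{\operatorname{Fl}}
\def\GL{\operatorname{GL}}
\def\pos{\operatorname{pos}}
\def\std{\operatorname{std}}
\def\inv{\operatorname{inv}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\Rep{\operatorname{Rep}}
\def\Hess{\operatorname{Hess}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{One Schubert Product Contains Every Schubert Structure Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n$ we give two explicit permutations $\pi_n,\rho_n\in S_{3n}$ such that every Schubert structure constant of $S_n$ is a coefficient of the single product $\S_{\pi_n}\S_{\rho_n}$. The first permutation is inverse Grassmannian, the second has at most two inverse descents, and they have no common descent. The general problem of finding a positive rule is therefore equivalent to its restriction to several classes that lie one step beyond the known rules. It is also equivalent to finding a positive rule for the classes of Hessenberg varieties. In the other direction, we give a positive rule whenever the numbers of inverse descents are bounded by the arm lengths of an affine Dynkin star.
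\end{abstract}

\maketitle

\section{Introduction}
The Schubert structure constants $c_{u,v}^w$ are defined by $\S_u\S_v=\sum_w c_{u,v}^w\S_w$. They count points in intersections of Schubert varieties, so they are nonnegative. The main open problem about them is to find a \textbf{positive rule}, by which we mean a $\#\mathrm P$ algorithm whose input is the three permutations in one-line notation \cite[Problem 11]{Stanley}. Hodges and Yin \cite{HY} recently proved that such an algorithm exists under a circuit lower bound hypothesis. No unconditional rule is known.

Progress has come from restricting the factors. Huang \cite{Huang} and Knutson--Zinn-Justin \cite{KZ3} gave rules for permutations with separated descents. Call $j$ an \textbf{inverse descent} of $u$ if it is a descent of $u^{-1}$, and call $u$ \textbf{inverse Grassmannian} if it has at most one. Pechenik and Weigandt \cite{PW}, building on Wyser \cite{Wyser}, gave a rule for two inverse Grassmannian factors. Chen, Fan, Xiong and Yao \cite{CFXY} extended it by allowing one factor to be any $321$-avoiding permutation. Each of these results suggests a next case. One may ask that the descent sets be disjoint instead of separated, allow a second inverse descent in one factor, or replace $321$ by $4321$.

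We do not find a rule for all triples. What we prove is that each of these next cases is already the whole problem, and that a single product, common to all three, accounts for this. Our main theorem (Theorem~\ref{thm:main}) is the following.

\medskip
\noindent\textbf{Theorem.}
Define $\pi_n,\rho_n\in S_{3n}$ and, for $a,b,c\in S_n$, a permutation $\tau=\tau(a,b;c)\in S_{3n}$, by the table below, where $1\le i\le n$.
\[
\begin{array}{c|ccc}
\text{position}&3i-2&3i-1&3i\\ \hline
\pi_n&2i-1&2n+i&2i\\
\rho_n&i&n+i&2n+i\\
\tau&c(i)&3n+1-a(i)&2n+1-b(i)
\end{array}
\]
Then $c_{a,b}^{\,c}$ is the coefficient of $\S_\tau$ in $\S_{\pi_n}\S_{\rho_n}$.
\medskip

For example, $\pi_3=172384596$ and $\rho_3=147258369$. Take $a=b=132$, so that $\S_a\S_b=\S_{231}+\S_{1423}$. The choice $c=231$ shows that $\S_{296374185}$ has coefficient $1$ in $\S_{\pi_3}\S_{\rho_3}$. The choice $c=312$ shows that $\S_{396174285}$ has coefficient $0$.

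The factors do not depend on $a,b,c$. The descents of $\pi_n$ are $2,5,8,\dots$, and those of $\rho_n$ are $3,6,9,\dots$. The only inverse descent of $\pi_n$ is $2n$, and those of $\rho_n$ lie in $\{n,2n\}$. This gives a dichotomy. For $p,q\ge1$, consider all products in which the factors have at most $p$ and at most $q$ inverse descents. If $p=q=1$ there is a positive rule \cite{PW}. In every other case, a positive rule would give one for all Schubert structure constants.

The same phenomenon occurs for a problem that has been studied separately. Anderson and Tymoczko \cite{AT} showed that the classes of regular semisimple Hessenberg varieties are Schubert positive, and computed the coefficients in special cases. We show in Theorem~\ref{thm:hess} that one of these classes, namely
\[
\prod_{\substack{1\le i<j\le 3n\\ j-i>n}}(x_i-x_j)\ \in H^*(\Fl(\C^{3n})),
\]
also has every structure constant of $S_n$ among its Schubert coefficients.

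In the main theorem, the number of inverse descents of $w_0\tau$ is unbounded. When all three numbers are small, we obtain a new rule (Theorem~\ref{thm:tame}).

\medskip
\noindent\textbf{Theorem.}
There is a positive rule for $c_{u,v}^w$ when the numbers of inverse descents of $u$, $v$ and $w_0w$ are, in some order, at most $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$.
\medskip

There is no restriction here on ordinary descents, so these constants are not confined to the two- and three-step flag varieties treated in \cite{BKPT,KZ1}.

Both theorems come from regarding the reference flags as a representation of a star-shaped quiver. This point of view is used in \cite{MWZ,DSW,Fei}. The three triples above are the arm lengths of $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$, and the rule follows the canonical decomposition of Kac \cite{Kac}. For the main theorem we start with a line and two flags in $\C^3$, a configuration with no moduli, and tensor it with $\C^n$. This is in the spirit of Schofield's perpendicular calculus, and of the Levi-movable intersections of Belkale and Kumar \cite{BK}, although our proof is direct.

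Other families of coefficients have been realized as Schubert structure constants in \cite{BS,BSY}. The closest earlier result we know that reduces the general problem to another one is due to Samuel \cite{Samuel}, who shows that it is equivalent to computing splitting coefficients of Schubert polynomials. In our reduction both factors are fixed in advance.

Section~2 sets up notation. Section~3 proves the facts we need about tensor products and direct sums of flags. Section~4 deduces the two theorems, together with their versions for more factors. Section~5 treats Hessenberg varieties, and Section~6 lists what remains open.

\section{Preliminaries}
\subsection{Schubert cells and words}
Let $V$ have dimension $n$. A \textbf{partial flag} is a chain $F=(V=F^0\supseteq F^1\supseteq\dots\supseteq F^d)$, with repetitions allowed. We put $F^{d+1}=0$. The \textbf{position} of a point $X=(X_1\subset\dots\subset X_n)$ of $\Fl(V)$ relative to $F$ is the word $\kappa=\pos(X,F)\in\{0,\dots,d\}^n$ determined by
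\[
\dim(X_p\cap F^k)=\#\{i\le p:\kappa_i\ge k\}\qquad\text{for all }p,k.
\]
The letter $k$ occurs $\dim F^k/F^{k+1}$ times in $\kappa$. For a word with these multiplicities, the \textbf{cell}
\[
\Omega_\kappa(F)=\{X:\pos(X,F)=\kappa\}
\]
is an orbit of the stabilizer of $F$. Its codimension is the number $\inv(\kappa)$ of pairs $i<j$ with $\kappa_i>\kappa_j$.

Let $\std(\kappa)\in S_n$ be the standardization of $\kappa$, in which equal letters are numbered from left to right. The closure of $\Omega_\kappa(F)$ is a Schubert variety. Its class is represented by $\S_{\std(\kappa)}$, where $x_i=-c_1(X_i/X_{i-1})$; see \cite[Chapter 10]{Fulton}. A permutation is the standardization of a word in $\{0,\dots,d\}$ exactly when it has at most $d$ inverse descents. When $F$ is complete, we identify $\kappa$ with the permutation $\std(\kappa)$.

For permutations $u_1,\dots,u_m\in S_n$, put
\[
\langle u_1,\dots,u_m\rangle=\int_{\Fl(\C^n)}\S_{u_1}\cdots\S_{u_m}.
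\]
We use the same notation for words, by standardizing them. The tuple is \textbf{balanced} if its numbers of inversions add up to $\binom n2$. An unbalanced tuple has bracket $0$. For $u,v,w\in S_n$ we have $c_{u,v}^w=\langle u,v,w_0w\rangle$.

We use Kleiman's transversality theorem in the following form.

\begin{lemma}[\cite{Kleiman}]\label{lem:kleiman}
Work over $\C$, and fix the dimensions of the subspaces in $m$ partial flags. There is a dense open $\GL(V)$-stable set of tuples $(F_1,\dots,F_m)$, called \textbf{general}, with the following property. For any words $\kappa^1,\dots,\kappa^m$ with the correct multiplicities, the set $\bigcap_s\Omega_{\kappa^s}(F_s)$ has exactly $\langle\kappa^1,\dots,\kappa^m\rangle$ points if the words are balanced, and is empty or infinite if they are not.
\end{lemma}

The next lemma describes what happens when a partial flag is refined.

\begin{lemma}\label{lem:refine}
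Let $H$ be a complete flag refining $F$. Let $X^{(k)}$ and $H^{(k)}$ be the complete flags induced by $X$ and $H$ on $F^k/F^{k+1}$. If $p$ is the place of the $i$th occurrence of the letter $k$ in $\pos(X,F)$, then, as permutations,
\[
\pos(X,H)(p)=\operatorname{codim}F^k+\pos(X^{(k)},H^{(k)})(i).
\]
\end{lemma}
\begin{proof}
Let $\overline X_p$ be the image of $X_p\cap F^k$ in $F^k/F^{k+1}$. This space grows exactly at the occurrences of $k$, and runs through $X^{(k)}$. For $F^{k+1}\subseteq S\subseteq F^k$ we have
\[
\dim(X_p\cap S)=\dim(X_p\cap F^{k+1})+\dim(\overline X_p\cap S/F^{k+1}).
\]
Apply this to the members $S$ of $H$.
\end{proof}

\subsection{Star-shaped quivers}\label{sec:quivers}
Let $Q$ be the star with $m$ arms, of lengths $d_1,\dots,d_m$, oriented toward the center. Its representations with injective maps are the tuples of partial flags of these lengths. Let $\kappa^s\in\{0,\dots,d_s\}^n$ for $1\le s\le m$. The \textbf{content} of a set $I\subseteq[n]$ is the dimension vector $\alpha(I)$ that has value $|I|$ at the center and $\#\{i\in I:\kappa^s_i\ge k\}$ at the $k$th vertex of arm $s$. The reference flags for these words have dimension vector $\alpha([n])$.

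A representation $M$ is \textbf{rigid} if $\Ext^1(M,M)=0$. Suppose $M$ is a tuple of flags in $V$, with stabilizers $\mathfrak p_s\subseteq\mathfrak{gl}(V)$. The map
\begin{equation}\label{eq:orbit}
\mathfrak{gl}(V)\longrightarrow\bigoplus_s\mathfrak{gl}(V)/\mathfrak p_s
\end{equation}
has kernel $\End(M)$. The dimension of its source minus that of its target is the Tits form $\dim\End(M)-\dim\Ext^1(M,M)$. Hence $M$ is rigid exactly when \eqref{eq:orbit} is surjective.

The \textbf{affine stars} are those with arm lengths $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$. Their minimal imaginary roots $\delta$ have central entries $2,3,4,6$, respectively. We recall the following standard facts about them \cite{Kac,CBnotes}.
\begin{itemize}
\item[(Q1)] Every dimension vector has a unique expression $\alpha=\alpha_0+r\delta$ with $r\ge0$ such that there is a rigid $M_0$ of dimension $\alpha_0$, which is regular if $r>0$. A general representation of dimension $\alpha$ is the direct sum of $M_0$ and $r$ representations of dimension $\delta$.
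\item[(Q2)] The dimension vectors of the distinct indecomposable summands of a rigid representation are linearly independent real roots. There are $O(n)$ real roots with entries at most $n$.
\item[(Q3)] A rigid indecomposable is either obtained from a simple representation by reflection functors, or is regular and has dimension less than $\delta$. In both cases it is defined over the prime field.
\end{itemize}
The decomposition in (Q1) does not depend on the characteristic \cite{CB}.

\section{Tensoring and splitting flags}
\subsection{Tensoring}
Fix $m\ge3$. In $\C^m$, consider the line $L=\langle e_1+\dots+e_m\rangle$ and the two complete flags
\[
E^k=\langle e_{k+1},\dots,e_m\rangle,\qquad G^k=\langle e_1,\dots,e_{m-k}\rangle .
\]
We regard $L$ as a partial flag of length one. Define words of length $m$ by
\[
\lambda=(0,1,0,\dots,0),\qquad \mu=(0,1,\dots,m-1),\qquad \gamma=(m-1,0,m-2,m-3,\dots,1).
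\]

\begin{lemma}\label{lem:base}
Exactly one $Z\in\Fl(\C^m)$ has positions $\lambda,\mu,\gamma$ relative to $L,E,G$. It is given by $Z_1=\langle e_1\rangle$ and $Z_j=\langle e_1,\dots,e_{j-1}\rangle+L$ for $j\ge2$.
\end{lemma}
\begin{proof}
Position $\gamma$ means that, for $1\le k\le m-1$,
\[
\dim(Z_1\cap G^k)=1,\qquad \dim(Z_j\cap G^k)=\min(j-1,m-k)\quad(j\ge2).
\]
This forces $Z_1=\langle e_1\rangle$ and $Z_j\supseteq\langle e_1,\dots,e_{j-1}\rangle$. Position $\lambda$ forces $L\subseteq Z_2$. So $Z$ must be the stated flag.

Conversely, that flag has position $\lambda$. Looking at the last coordinate shows that it satisfies the displayed equalities. Looking at the $j$th coordinate shows that $Z_j\cap E^j=0$ for all $j$, which means that it has position $\mu$.
\end{proof}

Let $U$ have dimension $n$. For $Y\in\Fl(U)$, define $Y\otimes Z\in\Fl(U\otimes\C^m)$ by
\[
(Y\otimes Z)_{m(i-1)+j}=Y_{i-1}\otimes\C^m+Y_i\otimes Z_j\qquad(1\le i\le n,\ 1\le j\le m).
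\]
Write $\kappa^{(n)}$ for the concatenation of $n$ copies of a word $\kappa$.

\begin{lemma}\label{lem:tensor}
A flag $X\in\Fl(U\otimes\C^m)$ has positions $\lambda^{(n)},\mu^{(n)},\gamma^{(n)}$ relative to $U\otimes L$, $U\otimes E$, $U\otimes G$ if and only if $X=Y\otimes Z$ for some $Y\in\Fl(U)$. In that case $X$ induces the flag $Y$ on each quotient $(U\otimes G^k)/(U\otimes G^{k+1})\cong U$.
\end{lemma}
\begin{proof}
Suppose that $X$ has these positions, and put $S=X_{mi}$. Then
\[
\dim S\cap(U\otimes L)=i,\qquad \dim S\cap(U\otimes E^k)=\dim S\cap(U\otimes G^k)=(m-k)i .
\]
Since $\langle e_j\rangle=E^{j-1}\cap G^{m-j}$, we get
\[
\dim S\cap(U\otimes e_j)\ \ge\ (m-j+1)i+ji-mi=i .
\]
As $\dim S=mi$, it follows that $S=\bigoplus_jS_j\otimes e_j$ with each $S_j\subseteq U$ of dimension $i$. Now $S\cap(U\otimes L)=(\bigcap_jS_j)\otimes L$ also has dimension $i$. So the $S_j$ are all equal to one space $Y_i$, and $X_{mi}=Y_i\otimes\C^m$.

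The $Y_i$ form a flag, and $Y_i/Y_{i-1}$ is a line. Hence there are flags $Z^{[i]}\in\Fl(\C^m)$ such that
\[
X_{m(i-1)+j}=Y_{i-1}\otimes\C^m+Y_i\otimes Z^{[i]}_j .
\]
For any flag of this form and any subspace $T\subseteq\C^m$,
\begin{equation}\label{eq:meet}
X_{m(i-1)+j}\cap(U\otimes T)=Y_{i-1}\otimes T+Y_i\otimes(Z^{[i]}_j\cap T).
\end{equation}
Thus each of the three positions of $X$ is the concatenation of the corresponding positions of $Z^{[1]},\dots,Z^{[n]}$. By Lemma~\ref{lem:base}, they are the required ones exactly when every $Z^{[i]}$ equals $Z$. This proves both implications. The last assertion follows from \eqref{eq:meet}.
\end{proof}

\subsection{Splitting}
Let $\kappa=(\kappa^1,\dots,\kappa^m)$ be a tuple of words as in Section~\ref{sec:quivers}. For $I\subseteq[n]$, let $\kappa|_I$ be the tuple of subwords in the places $I$. We put $\langle\kappa|_\varnothing\rangle=1$.

\begin{proposition}\label{prop:split}
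Suppose that $\kappa$ is balanced, and that a general representation of dimension $\alpha([n])$ is a direct sum of representations of dimensions $\alpha_0,\dots,\alpha_r$. Then
\[
\langle\kappa\rangle=\sum\ \prod_{t=0}^r\langle\kappa|_{I_t}\rangle ,
\]
where the sum is over the ordered partitions $[n]=I_0\sqcup\dots\sqcup I_r$ with $\alpha(I_t)=\alpha_t$ for all $t$.
\end{proposition}
\begin{proof}
The tuples $(M_0,\dots,M_r)\in\prod_t\Rep(\alpha_t)$ whose direct sum is a general tuple of flags form an open set, which is nonempty by hypothesis. So we may choose the $M_t$ such that each of them, and also $M=\bigoplus_t M_t$, is general in the sense of Lemma~\ref{lem:kleiman}. Let $V=\bigoplus_t V_t$ be the central space of $M$, and let $\mathcal X\subseteq\Fl(V)$ be the intersection of the cells of $\kappa$. It is a finite set with $\langle\kappa\rangle$ points.

The torus that scales the $V_t$ independently preserves the reference flags. It is connected, so it fixes every $X\in\mathcal X$. Hence $X_p=\bigoplus_t(X_p\cap V_t)$ for all $p$.

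A flag of this form is the same thing as an ordered partition $(I_0,\dots,I_r)$ together with a complete flag in each $V_t$. Here $I_t$ is the set of $p$ at which $X_p\cap V_t$ grows. The intersection of $X_p$ with a reference subspace is the direct sum of the intersections inside the $V_t$. Therefore the flag lies in $\mathcal X$ if and only if, for each $t$, its flag in $V_t$ has positions $\kappa|_{I_t}$ relative to $M_t$. This requires $\alpha(I_t)=\alpha_t$.

Each ordered partition thus contributes to $\mathcal X$ a product of $r+1$ intersections of cells. If one of them is empty, its bracket is $0$. Otherwise all of them are finite, because $\mathcal X$ is. By Lemma~\ref{lem:kleiman} they are then balanced, and their sizes are the brackets $\langle\kappa|_{I_t}\rangle$.
\end{proof}

\subsection{Rigid reference flags}
\begin{lemma}\label{lem:rigid}
Let $\kappa$ be balanced, and let $M$ be a rigid representation over $\F_2$ of dimension $\alpha([n])$. Then $M$ is a tuple of partial flags in $\F_2^n$, and $\langle\kappa\rangle\in\{0,1\}$. Moreover, $\langle\kappa\rangle$ is the number of complete flags in $\F_2^n$ that have positions $\kappa$ relative to $M$.
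\end{lemma}
\begin{proof}
Work over $\overline{\F}_2$. The orbit of $M$ is dense, and injectivity of the maps is a nonempty open condition. So $M$ is a tuple of flags $(F_1,\dots,F_m)$.

Let $\mathfrak n_s$ be the nilradical of $\mathfrak p_s$, and let $\mathfrak n_X$ be that of the stabilizer of a complete flag $X$. Under the trace form, the conormal space at $X$ to the $F_s$-cell through $X$ is $\mathfrak n_X\cap\mathfrak n_s$. The dual of \eqref{eq:orbit} is the addition map $\bigoplus_s\mathfrak n_s\to\mathfrak{gl}(V)$, and it is injective because $M$ is rigid. Hence any $m$ cells, one for each $F_s$, meet transversally.

In particular, cells whose codimensions add up to more than $\binom n2$ do not meet. So the closures of the cells of $\kappa$ meet only in the cells themselves, and do so transversally. Intersection numbers of Schubert classes do not depend on the characteristic. Therefore the intersection $\mathcal X$ has $\langle\kappa\rangle$ points.

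The variety of all $(X,F_1',\dots,F_m')$ with $\pos(X,F'_s)=\kappa^s$ is irreducible, since it fibers over $\Fl(V)$ with products of Schubert cells as fibers. Its part lying over the open orbit of $M$ is therefore irreducible or empty. The stabilizer of $M$ is the unit group of $\End(M)$. It is connected, so it fixes each point of $\mathcal X$. That part is thus a disjoint union of $|\mathcal X|$ orbits of equal dimension, which gives $|\mathcal X|\le1$. If $\mathcal X$ has a point, that point is fixed by Frobenius, and so is defined over $\F_2$.
\end{proof}

\section{Schubert products for permutations with few inverse descents}
\subsection{Shuffling permutations}
For $a_1,\dots,a_m\in S_n$, define $\omega=\omega(a_1,\dots,a_m)\in S_{mn}$ by
\[
\omega(m(i-1)+j)=\gamma_j\,n+a_j(i).
\]
We treat any number $m\ge3$ of permutations at once.

\begin{proposition}\label{prop:shuffle}
For all $a_1,\dots,a_m\in S_n$,
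\[
\langle a_1,\dots,a_m\rangle=\langle\lambda^{(n)},\ \mu^{(n)},\ \omega(a_1,\dots,a_m)\rangle .
\]
\end{proposition}
\begin{proof}
We first compare degrees. Divide $[mn]$ into $n$ consecutive groups of $m$ places. Inside one group, the three words have $m-2$, $0$ and $\binom m2-(m-2)$ inversions. Between groups $i<i'$ they have
\[
m-1,\qquad \tbinom m2,\qquad \tbinom m2+\#\{j:a_j(i)>a_j(i')\}
\]
inversions. The total number of inversions is therefore
\[
n\tbinom m2+(m^2-1)\tbinom n2+\sum_j\ell(a_j)=\tbinom{mn}2-\tbinom n2+\sum_j\ell(a_j).
\]
So one side is balanced exactly when the other is. We may assume that both are.

The reference flags for the right side, in a space $V$ of dimension $mn$, are a subspace $W$ of dimension $n$, a partial flag $F$ with codimensions $n,2n,\dots,(m-1)n$, and a complete flag $H$. On a dense open set of such triples, $F$ is opposite to $(H^n\supset H^{2n}\supset\cdots)$, and $W$ projects isomorphically onto each of the $m$ summands determined by these opposite flags. Use the projections to identify the summands with $U=W$. Then
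\[
V=U\otimes\C^m,\qquad W=U\otimes L,\qquad F=U\otimes E,\qquad H^{kn}=U\otimes G^k .
\]
The triples of this standard form are parametrized by the flags $H^{(0)},\dots,H^{(m-1)}\in\Fl(U)$ that $H$ induces on the quotients $H^{kn}/H^{(k+1)n}\cong U$.

The set of general triples is open, dense and $\GL(V)$-stable. So it contains a nonempty open subset of this parameter space $\Fl(U)^m$. We may therefore choose $H$ such that both $(W,F,H)$ and $(H^{(0)},\dots,H^{(m-1)})$ are general.

A flag in position $\omega$ relative to $H$ has position $\gamma^{(n)}$ relative to $U\otimes G$. By Lemma~\ref{lem:tensor}, every point of
\[
\Omega_{\lambda^{(n)}}(W)\cap\Omega_{\mu^{(n)}}(F)\cap\Omega_\omega(H)
\]
has the form $Y\otimes Z$, and every $Y\otimes Z$ lies in the first two cells. The $i$th occurrence of $\gamma_j$ in $\gamma^{(n)}$ is in place $m(i-1)+j$. Lemmas~\ref{lem:refine} and~\ref{lem:tensor} give
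\[
\pos(Y\otimes Z,H)(m(i-1)+j)=\gamma_j\,n+\pos(Y,H^{(\gamma_j)})(i).
\]
Thus $Y\mapsto Y\otimes Z$ is a bijection from $\bigcap_j\Omega_{a_j}(H^{(\gamma_j)})$ onto the triple intersection above. The result follows by applying Lemma~\ref{lem:kleiman} to both sets.
\end{proof}

\subsection{Main theorem}
\begin{theorem}\label{thm:main}
For all $a,b,c\in S_n$, we have $c_{a,b}^{\,c}=c_{\pi_n,\rho_n}^{\,\tau(a,b;c)}$.
\end{theorem}
\begin{proof}
Take $m=3$, so that $\lambda=010$, $\mu=012$ and $\gamma=201$. Then $\std(\lambda^{(n)})=\pi_n$ and $\std(\mu^{(n)})=\rho_n$. The permutation $\omega=\omega(w_0c,a,b)$ has the values
\[
3n+1-c(i),\qquad a(i),\qquad n+b(i)
\]
in places $3i-2$, $3i-1$, $3i$. Hence $\omega=w_0\tau$. By Proposition~\ref{prop:shuffle},
\[
c_{a,b}^{\,c}=\langle w_0c,a,b\rangle=\langle\pi_n,\rho_n,w_0\tau\rangle=c_{\pi_n,\rho_n}^{\,\tau}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:equiv}
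There is a positive rule for all Schubert structure constants if and only if there is one for any one of the following families of products $\S_u\S_v$.
\begin{itemize}
\item[(a)] The permutations $u$ and $v$ have no common descent.
\item[(b)] The permutation $u$ is inverse Grassmannian and $v$ has at most two inverse descents.
\item[(c)] The permutation $u$ is inverse Grassmannian and $v$ avoids $4321$.
\item[(d)] The pair $(u,v)$ is $(\pi_n,\rho_n)$ for some $n$.
\end{itemize}
\end{corollary}
\begin{proof}
The permutation $\rho_n$ is a union of three increasing sequences, so it avoids $4321$. With the descents and inverse descents listed in the introduction, this shows that family (d) is contained in each of the others. The permutation $\tau(a,b;c)$ is computable in polynomial time, so Theorem~\ref{thm:main} turns a rule for (d) into a rule for all triples.
\end{proof}

\subsection{A positive rule for the affine stars}
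Let $u_1,\dots,u_m\in S_n$ be balanced, and suppose that their numbers of inverse descents are bounded by the arm lengths $d_s$ of an affine star. Write $u_s=\std(\kappa^s)$ with $\kappa^s\in\{0,\dots,d_s\}^n$. To fix the choice, let $\kappa^s_i$ be the number of inverse descents of $u_s$ that are less than $u_s(i)$.

Write $\alpha([n])=\alpha_0+r\delta$ as in (Q1), and let $M_0$ be a rigid representation of dimension $\alpha_0$ over $\F_2$. A set of content $\delta$ has at most six elements. The brackets $\langle\kappa|_I\rangle$ of such sets therefore come from a finite table that does not depend on $n$.

\begin{theorem}\label{thm:tame}
The number $\langle u_1,\dots,u_m\rangle$ counts the following data:
\begin{itemize}
\item[(i)] an ordered partition $[n]=I_0\sqcup I_1\sqcup\dots\sqcup I_r$ in which $I_1,\dots,I_r$ have content $\delta$;
\item[(ii)] for each $t\ge1$, an integer $k_t$ with $1\le k_t\le\langle\kappa|_{I_t}\rangle$;
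\item[(iii)] a complete flag over $\F_2$ with positions $\kappa|_{I_0}$ relative to $M_0$, where $\kappa|_{I_0}$ is required to be balanced.
\end{itemize}
For each partition there is at most one choice in (iii). This count is a $\#\mathrm P$ algorithm.
\end{theorem}
\begin{proof}
Contents add under disjoint union, so $I_0$ has content $\alpha_0$. The formula follows from (Q1), Proposition~\ref{prop:split} and Lemma~\ref{lem:rigid}.

It remains to construct $r$ and $M_0$ in polynomial time. The quiver is one of four fixed quivers. By (Q2) and (Q3) we can list, over $\F_2$, all rigid indecomposables whose dimension vectors have entries at most $n$. Each of them is either in a fixed finite list or is produced by $O(n)$ reflection functors, through representations of dimension $O(n)$.

By (Q2), $M_0$ has a bounded number of distinct summands, each with multiplicity at most $n$. So there are polynomially many candidates for $(M_0,r)$. The conditions in (Q1) can be tested by linear algebra, and we take the first candidate that satisfies them.

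Finally, encode the flag in (iii) by the reduced echelon forms of its subspaces. This encoding is unique and has polynomial length. Its positions are checked by computing ranks.
\end{proof}

\begin{example}
Suppose that $n=3r$, and that each of three words uses each of the letters $0,1,2$ exactly $r$ times. Then $\alpha([n])=r\delta$ for the star $(2,2,2)$. Call a three-element set of places \emph{good} if each word has three different letters there, and the three resulting elements of $S_3$ have bracket $1$. Brackets of triples in $S_3$ are $0$ or $1$. So the intersection number of a balanced triple of such words is $r!$ times the number of partitions of $[n]$ into good sets.

Take the words $(012)^{(r)}$, $(012)^{(r)}$ and $(210)^{(r)}$. A set with three different letters carries the patterns $(y,y,w_0y)$ for some $y\in S_3$, and is good only if $y$ is the identity. The only partition into good sets is then the one into consecutive triples. Hence
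\[
c_{\rho_r,\rho_r}^{\,w}=r!\qquad\text{for } w(3(i-1)+j)=jr+1-i .
\]
For $r=2$ this is the Littlewood--Richardson coefficient $c_{(2,1),(2,1)}^{(3,2,1)}=2$. In general $\rho_r$ has $r-1$ descents.
\end{example}

\section{Connection to Hessenberg varieties}
For an endomorphism $A$ of $V=\C^{3n}$, put
\[
\Hess(A)=\{X\in\Fl(V):AX_i\subseteq X_{i+n}\text{ for }1\le i\le2n\}.
\]
This is the zero locus of the section defined by $A$ of a quotient of the trivial bundle $\End(V)$. The Chern roots of the quotient are the $x_i-x_j$ with $j-i>n$. For general $A$, the variety $\Hess(A)$ is therefore smooth of codimension $\binom{2n}2$, and its class is
\[
h_n=\prod_{j-i>n}(x_i-x_j).
\]

\begin{theorem}\label{thm:hess}
For $a,b,c\in S_n$, define $w\in S_{3n}$ by
\[
w(i)=c(i),\qquad w(n+i)=3n+1-a(i),\qquad w(2n+i)=2n+1-b(i).
\]
Then $c_{a,b}^{\,c}$ is the coefficient of $\S_w$ in the Schubert expansion of $h_n\in H^*(\Fl(\C^{3n}))$.
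\end{theorem}
\begin{proof}
The coefficient is $\int h_n\S_\eta$, where $\eta=w_0w$. We have
\[
\eta(i)=2n+(w_0c)(i),\qquad\eta(n+i)=a(i),\qquad\eta(2n+i)=n+b(i),
\]
so $\ell(\eta)=2n^2+\ell(w_0c)+\ell(a)+\ell(b)$. Since $\binom{2n}2+2n^2+\binom n2=\binom{3n}2$, the integral has the correct degree exactly when $(w_0c,a,b)$ is balanced. We may assume that it is. By Kleiman's theorem, the integral then counts the points of $\Hess(A)\cap\Omega_\eta(H)$, for general $A$ and a general complete flag $H$.

Put $U=H^{2n}$. We may assume that
\[
V=U\oplus AU\oplus A^2U,\qquad (U+AU)\cap H^n=U .
\]
These conditions are open. The first can be met when $A$ has distinct eigenvalues: split $V$ into $n$ invariant summands of dimension three, and span $U$ by one cyclic vector from each. The second then holds for a general $H^n\supset U$.

If $X\in\Hess(A)\cap\Omega_\eta(H)$, then $X_n=U$. Let $Y\in\Fl(U)$ be the flag formed by $X_1,\dots,X_n$. The Hessenberg conditions and a count of dimensions force
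\[
X_i=Y_i,\qquad X_{n+i}=U+AY_i,\qquad X_{2n+i}=U+AU+A^2Y_i .
\]
Conversely, for any $Y\in\Fl(U)$ these formulas define a point of $\Hess(A)$. Its position relative to $V\supset H^n\supset H^{2n}$ consists of $n$ letters $2$, then $n$ letters $0$, then $n$ letters $1$.

Identify the three graded pieces of this partial flag with $U$ by means of the identity and the isomorphisms
\[
U\xrightarrow{\ A\ }V/H^n,\qquad U\xrightarrow{\ A^2\ }V/(U+AU)\cong H^n/U .
\]
Under these identifications, $X$ induces $Y$ on every piece. By Lemma~\ref{lem:refine}, $X\in\Omega_\eta(H)$ if and only if $Y$ has positions $w_0c$, $a$, $b$ relative to the three flags that $H$ induces on $U$.

With $H^n$ and $H^{2n}$ fixed, the induced flags range over all of $\Fl(U)^3$. So we may take them to be general as well. Lemma~\ref{lem:kleiman} now gives $\langle w_0c,a,b\rangle=c_{a,b}^{\,c}$ points.
\end{proof}

Anderson and Tymoczko \cite{AT} write every regular semisimple Hessenberg class as a sum of products of two Schubert classes. The sum is indexed by the length-additive factorizations of an explicit permutation. A positive rule for Schubert structure constants therefore gives one for Hessenberg classes, and Theorem~\ref{thm:hess} supplies the converse.

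\begin{corollary}
There is a positive rule for the Schubert expansions of regular semisimple Hessenberg varieties in type A if and only if there is one for all Schubert structure constants.
\end{corollary}

\section{Final remarks}
Huang \cite{Huang} asked which other Schubert structure constants are Edelman--Greene coefficients, and a new family was found in \cite{CFXY}. By Theorem~\ref{thm:main}, an Edelman--Greene formula for the products $\S_{\pi_n}\S_{\rho_n}$ would give one for every structure constant.

Our results leave a gap. Suppose that $u$, $v$ and $w_0w$ have at most $p\le q\le r$ inverse descents, with $p\ge1$. If
\[
\frac1{p+1}+\frac1{q+1}+\frac1{r+1}\ge1,
\]
there is a positive rule, by \cite{PW} and Theorem~\ref{thm:tame}. If $q\ge2$ and $r$ is unbounded, the problem is equivalent to the general one. We do not know what happens for a fixed wild triple such as $(1,2,6)$ or $(2,2,3)$.

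The construction also says nothing about multiplying a Schubert polynomial by a Schur polynomial, or about flag varieties with a bounded number of steps. The reason is that both $\pi_n$ and $\rho_n$ have an unbounded number of descents. It would be interesting to know whether either of these problems also contains all the others.

\end{document}
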